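\documentclass[12pt]{amsart}

\usepackage{amsthm,amsmath,amssymb}
\usepackage{fullpage}
\usepackage{url}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cL}{\mathcal{L}}
\DeclareMathOperator{\artanh}{artanh}
\def\abs#1{\lvert#1\rvert}
\def\norm#1{\lVert#1\rVert}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}

\begin{document}

\title[Energy, periodic sets and Hadamard matrices]{Universally optimal periodic sets and Hadamard matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We study global energy minimization among periodic sets in $\R^d$ with a cubic period lattice and arbitrary positions in the cell. For every $d\geq 4$ we prove a lower bound for the Gaussian energy of $2d$ points per cell, and we show that it is attained exactly by the sets built from Hadamard matrices of order $d$. Among all sets with the same period and density, these are therefore the only ground states of every summable completely monotonic potential. They exist in infinitely many dimensions, and they are not lattices unless $d$ is a power of two. For $d=4$ this proves the conjectured universal optimality of $\mathsf D_4$ against all competitors invariant under $2\Z^4$. The conjecture for arbitrary periods remains open.
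\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Whether a configuration of repelling particles is stable can often be decided from a Hessian. To show that it is a ground state one must also exclude all distant competitors, and this has been done for few periodic structures. We add an infinite family to the list.

\subsection{Universally optimal codes}

Following Cohn and Kumar \cite{CK}, a configuration is \emph{universally optimal} in a given class if it minimizes the energy of every completely monotonic function of squared distance. On spheres, they proved this for designs whose strength is large compared with their number of distances. The simplest examples are the regular simplex and the cross polytope. The proof is the linear programming method of Delsarte and Yudin \cite{Yu}: the potential is bounded from below by a positive definite function that touches it at the distances of the configuration.

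Cohn and Zhao \cite{CZ} developed the parallel theory for error-correcting codes. Their universal optima include the Hadamard codes, which are the cross polytopes inscribed in a cube. In that theory the competitors are also subsets of the vertices of the cube.

\subsection{Universally optimal periodic sets}

Coulangeon and Sch\"urmann \cite{CS} used spherical designs to study the local optimality of $\mathsf A_2$, $\mathsf D_4$, $\mathsf E_8$ and the Leech lattice among periodic sets, as a step towards their global optimality. The global statement has since been proved for $\mathsf E_8$ and the Leech lattice by Cohn, Kumar, Miller, Radchenko and Viazovska \cite{CKMRV}, and for $\mathsf A_2$ in a recent preprint of OpenAI \cite{OAI}. For $\mathsf D_4$ it is supported by the experiments of \cite{CKS}, and Luo and Wei \cite{LW} have proved it among lattices. Those experiments also found non-lattice candidates for ground states, which came in \emph{formally dual} pairs in the sense of \cite{CKRS}.

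An intermediate problem is to prescribe the period lattice and let the points move freely in the cell. This is a global, non-convex problem on a flat torus. Hardin and Tenpas \cite{HT} solved it for certain configurations of four and six points in the plane. In higher dimensions, the result closest to ours concerns the extinction of Bragg peaks, which governs the limit of very wide Gaussian potentials.

\begin{theorem}[Park \cite{Pa}]\label{park}
Let $d\geq3$, and let $X\subset\R^d/2\Z^d$ be a finite nonempty set with $\sum_{x\in X}e^{i\pi k\cdot x}=0$ for all $k\in\Z^d$ such that $0<\norm k<2$. Then $\abs X\geq 2d$, and equality holds only for translates of Hadamard codes.
\end{theorem}

Park observed that for $d=12$ the resulting periodic set has a larger gap in its diffraction pattern than any known lattice of the same density. See \cite{CCV} for this optimization problem.

We prove that Hadamard codes are optimal on the torus for \emph{every} completely monotonic potential, and that they are the only optima. The precise statement is Theorem~\ref{main}. It has the following consequences.
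\begin{itemize}
\item The lattice $\mathsf D_4$ is the unique ground state among all unions of eight translates of $2\Z^4$ (Corollary~\ref{d4}).
\item In infinitely many dimensions there are universal optima for the cubic period that are not lattices and have no formal dual (Corollary~\ref{nonlattice}). Park's twelve-dimensional set is one of them.
\end{itemize}
We also show that a fixed number $m\geq2$ of points per cell admits universal optima in infinitely many dimensions if and only if $m$ is even (Theorem~\ref{parity}).

The period is prescribed throughout, so our results fall short of the full conjecture for $\mathsf D_4$. For $d\geq12$ some restriction of this kind is necessary, because the sets in question are less dense packings than $\mathsf D_d$.

The auxiliary function we use is the multilinear extension of a quadratic certificate on the vertices of the cube. The difficulty is to show that it stays below the potential on the whole torus. In the natural coordinates the potential is convex in each variable, so the inequality at the vertices does not imply the inequality inside. We reduce it to an inequality in two real variables, independent of the dimension, and prove that inequality by integrating over the width of the Gaussian. No computer calculation is needed.

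\section{Preliminaries}

\subsection{Periodic sets and codes}

Let $\cL_{d,m}$ be the family of sets $\Lambda=X+2\Z^d$, where $X$ consists of $m$ distinct points of $\R^d/2\Z^d$. They all have point density $m/2^d$. As in \cite{CK,CS}, the $f$-energy of $\Lambda$ is
\[
E(f,\Lambda)=\frac1m\sum_{x\in X}\ \sum_{y\in\Lambda,\ y\neq x}f(\norm{x-y}^2),
\]
where the points of $X$ are represented by vectors of $\R^d$.

A \emph{binary code} is a subset of $\{0,1\}^d$, which we regard as a subset of the torus. A \emph{Hadamard matrix} of order $d$ is a $d\times d$ matrix with entries $\pm1$ and pairwise orthogonal rows. Its \emph{Hadamard code} consists of the $2d$ words $x$ for which $((-1)^{x_1},\dots,(-1)^{x_d})$ is a row or the negative of a row. Each word has Hamming distance $d$ from one other word and $d/2$ from the remaining $2d-2$. We call the corresponding member of $\cL_{d,2d}$ a \emph{Hadamard set}. For $d=4$ and $d=8$ these are, up to similarity, the lattices $\mathsf D_4$ and $\mathsf E_8$.

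\subsection{Potentials and their periodization}

We call $f:(0,\infty)\to\R$ \emph{admissible} if it is completely monotonic, not identically zero, and $O(r^{-d/2-\epsilon})$ as $r\to\infty$ for some $\epsilon>0$. Put $f_c(r)=e^{-cr}$. By Bernstein's theorem \cite[Chapter IV, Theorem 12b]{Wi}, an admissible $f$ equals $\int f_c\,\mathrm d\alpha(c)$ for a nonzero positive measure $\alpha$ on $(0,\infty)$. Hence
\begin{equation}\label{bern}
E(f,\Lambda)=\int_0^\infty E(f_c,\Lambda)\,\mathrm d\alpha(c)<\infty .
\end{equation}
For a Gaussian we have
\begin{equation}\label{energy}
1+E(f_c,\Lambda)=\frac1m\sum_{x,y\in X}\Theta_c(x-y),\qquad
\Theta_c(z)=\prod_{i=1}^d\vartheta_c(z_i),\qquad
\vartheta_c(x)=\sum_{j\in\Z}e^{-c(x+2j)^2}.
\end{equation}
With $q=e^{-\pi^2/(4c)}$, Poisson summation and Jacobi's triple product give
\begin{equation}\label{jacobi}
\vartheta_c(x)=\sqrt{\frac{\pi}{4c}}\sum_{k\in\Z}q^{k^2}e^{i\pi kx}
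=\sqrt{\frac{\pi}{4c}}\prod_{j\geq1}(1-q^{2j})(1+2q^{2j-1}\cos\pi x+q^{4j-2}).
\end{equation}
The idea of studying this product as a function of $\cos\pi x$ comes from \cite{CK} and \cite{HT}.

We use the variable $v=\cos^2(\pi x/2)\in[0,1]$ and write $\sigma_j=4\artanh q^{2j-1}$. Then \eqref{jacobi} reads
\begin{equation}\label{ell}
\log\frac{\vartheta_c(x)}{\vartheta_c(1)}=\ell(v):=\sum_{j\geq1}\log\bigl(1+(e^{\sigma_j}-1)v\bigr)
=v\sum_{j\geq1}\int_0^{\sigma_j}\frac{\mathrm dr}{1-(1-e^{-r})(1-v)}.
\end{equation}
In particular $\ell$ is strictly concave and $\ell(v)/v$ is convex. The number
\[
s=\ell(1)=\sum_{j\geq1}\sigma_j
\]
increases smoothly from $0$ to $\infty$ with $c$, with positive derivative. We may therefore use any of $c$, $q$ and $s$ as the parameter, and we write $\ell_s$ when the dependence matters.

\section{A Lower Bound for the Periodized Gaussian}

\subsection{An inequality between theta constants}

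Define
\begin{equation}\label{const}
\xi=\ell'(1)=\sum_{j\geq1}(1-e^{-\sigma_j}),\qquad b=1-\frac{\xi}{s},\qquad \beta=1-\frac{\mathrm d\xi}{\mathrm ds}.
\end{equation}
Both $b$ and $\beta$ are averages of the function $1-e^{-r}$:
\begin{equation}\label{averages}
b=\frac1s\sum_{j\geq1}\int_0^{\sigma_j}(1-e^{-r})\,\mathrm dr,\qquad
\beta=\sum_{j\geq1}\frac{\mathrm d\sigma_j}{\mathrm ds}\,(1-e^{-\sigma_j}).
\end{equation}
So they lie in $(0,1)$. All the numerical information we need is in the next lemma.

\begin{lemma}\label{numerical}
For every $c>0$,
\[
\beta+s(2b-1)>\frac{2b^2}{2-b}.
\]
\end{lemma}

\begin{proof}
\emph{The case $q\leq1/4$.} Here the first factor of the product dominates. Write
\[
\sigma=\sigma_1<2,\qquad p=1-e^{-\sigma}=\frac{4q}{(1+q)^2},\qquad g=\sigma-p .
\]
The other factors contribute
\[
s-\sigma\leq\frac{4q^3}{(1-q^2)(1-q^6)}\leq4.27\,q^3 .
\]
Moreover
\[
\frac{\mathrm d\sigma_j}{\mathrm d\sigma}\leq(2j-1)q^{2j-2}\leq(3q^2)^{j-1},
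\]
so that $\mathrm d\sigma/\mathrm ds\geq1-3q^2$. Now \eqref{averages} gives $\beta\geq p(1-3q^2)$ and $sb\geq g$. Since $p\leq0.64$,
\begin{equation}\label{smallq}
\beta+s(2b-1)\geq p(1-3q^2)+2g-\sigma-4.27q^3=g-(3p+4.27q)q^2>g-3q^2 .
\end{equation}

The mean of $1-e^{-r}$ over $[0,t]$ increases with $t$. By Taylor's formula it follows that
\[
b\leq\frac g\sigma\leq\frac\sigma2-\frac{\sigma^2}6+\frac{\sigma^3}{24}\leq\frac{2\sigma}{4+\sigma},
\]
where the last inequality is equivalent to $\sigma\leq2$. Thus $2b/(2-b)\leq\sigma/2$, and so $2b^2/(2-b)\leq g/2$.

In view of \eqref{smallq}, it remains to show that $g\geq6q^2$. We use $(1-t)(1+t)^3\leq1+2t$, and then Jensen's inequality for the weight $t\,\mathrm dt$:
\[
g=\int_0^q\frac{16t\,\mathrm dt}{(1-t)(1+t)^3}\geq\int_0^q\frac{16t\,\mathrm dt}{1+2t}\geq\frac{8q^2}{1+4q/3}\geq6q^2 .
\]

\emph{The case $q\geq1/4$.} Now $c\geq\pi^2/(4\log4)>1.779$, and $\delta=e^{-4c}<8.13\cdot10^{-4}$. We have
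\[
\vartheta_c(0)=1+2\sum_{j\geq1}\delta^{j^2},\qquad\vartheta_c(1)=2e^{-c}\sum_{j\geq0}\delta^{j(j+1)} .
\]
Therefore $c-\log2\leq s\leq c$, and in particular $s>1.085$. Put
\[
M_k=\frac1{\vartheta_c(0)}\sum_{j\in\Z}(2j)^k\delta^{j^2}.
\]
Then $M_2\leq8.01\,\delta<0.007$. Since $ce^{-4c}$ is decreasing in our range, we also have $2cM_2<0.024$.

Comparing the coefficients of $x^2$ at $x=0$ in \eqref{ell} gives $\xi=\frac{4c}{\pi^2}(1-2cM_2)$. Consequently
\begin{equation}\label{xibounds}
0.395\,s\leq\xi\leq0.4053\,s+0.281,\qquad\text{and hence}\qquad\tfrac13\leq b\leq0.605 .
\end{equation}

Next we bound $\beta$. Termwise differentiation gives $-\frac{\mathrm d}{\mathrm dc}\log\vartheta_c(1)\geq1$, so $\mathrm ds/\mathrm dc\geq1-M_2>0.993$. With $y_j=4cj^2$,
\[
\frac{\pi^2}4\frac{\mathrm d\xi}{\mathrm dc}=1-4cM_2+2c^2(M_4-M_2^2)\leq1+4\sum_{j\geq1}y_j(y_j-2)e^{-y_j}<1.12 .
\]
For the last step, note that every term decreases with $c$. At $y_1=7.116$ the term $j=1$ contributes less than $0.119$, and all the others together contribute less than $10^{-8}$. It follows that
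\[
\beta>1-\frac{0.4053\cdot1.12}{0.993}>0.54 .
\]

The convex function $2b^2/(2-b)$ is at most $1.45\,b-0.35$ at both ends of the interval $[\frac13,0.605]$, hence on all of it. Using \eqref{xibounds} and $2s>1.45$, we conclude that
\begin{align*}
s\Bigl(\beta+s(2b-1)-\frac{2b^2}{2-b}\Bigr)&\geq s^2-0.56\,s-\xi\,(2s-1.45)\\
&\geq0.189\,s^2-0.535\,s+0.407 .
\end{align*}
This quadratic has negative discriminant, so it is positive.
\end{proof}

\subsection{A quadratic minorant}

Fix $c>0$, and let $S=\log(\vartheta_c(0)/\vartheta_c(1))$ be the corresponding value of the parameter $s$. For real $\mu\geq2$ put
\begin{equation}\label{AB}
A=\int_0^Se^{\mu s}\bigl(1+(1-\mu)s\bigr)\,\mathrm ds,\qquad B=\int_0^Sse^{\mu s}\,\mathrm ds .
\end{equation}
The quadratic polynomial
\begin{equation}\label{P}
P(k)=1+Ak+Bk(k-1)=1+k\int_0^Se^{\mu s}\bigl(1+(k-\mu)s\bigr)\,\mathrm ds
\end{equation}
agrees with $e^{Sk}$ at $k=0$ and is tangent to it at $k=\mu$.

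\begin{lemma}\label{twovar}
For all real $k>0$ and $0<v\leq1$,
\[
e^{k\ell_S(v)}\geq1+Akv+Bk(k-1)v^2,
\]
with equality only if $v=1$ and $k=\mu$.
\end{lemma}

\begin{proof}
Put $u=1-v$. For $0<s\leq S$ define
\[
\lambda=\frac{\ell_s(v)}{sv},\qquad\omega=\frac1v\,\frac{\partial\ell_s(v)}{\partial s}.
\]
Subtract $1$ from both sides of the claim and divide by $kv$. Since $\ell_s(v)\to0$ as $s\to0$, the claim becomes
\begin{equation}\label{integrals}
\int_0^S\omega\,e^{\lambda kvs}\,\mathrm ds\geq\int_0^Se^{\mu s}\bigl(1+(u-\mu)s+kvs\bigr)\,\mathrm ds .
\end{equation}
We compare the integrands. If $v=1$, then $\lambda=\omega=1$, and the comparison is $e^{(k-\mu)s}\geq1+(k-\mu)s$, which is strict unless $k=\mu$. From now on let $u>0$.

By \eqref{ell}, $\lambda$ and $\omega$ are the averages of $1/(1-(1-e^{-r})u)$ for the two probability measures in \eqref{averages}. Jensen's inequality gives
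\begin{equation}\label{jensen}
\lambda\geq\lambda_0:=\frac1{1-bu}>1,\qquad\omega\geq\frac1{1-\beta u}.
\end{equation}
The function being averaged is at most $e^r$, so also $\lambda\leq e^s$.

Apply the inequality $y\leq\lambda^{-1}e^{\lambda y-1}$, valid for every real $y$, to $y=1+(u-\mu)s+kvs$. The factor $e^{\lambda kvs}$ then cancels, and $k$ disappears from the comparison. It suffices to show that
\[
\log\lambda+\log\omega-(\lambda-1)+\mu s(\lambda-1)-\lambda us>0 .
\]
As $\mu\geq2$ and $\lambda>1$, the left-hand side is at least $\Phi(\lambda)$, where
\[
\Phi(t)=\log t+\log\omega-(t-1)+2s(t-1)-tus .
\]
For $1\leq t\leq e^s$ we have
\[
\Phi'(t)=\frac1t-1+s(2-u)\geq e^{-s}-1+s\geq0 .
\]
Hence $\Phi(\lambda)\geq\Phi(\lambda_0)$.

By \eqref{jensen} and the convexity of $t\mapsto-\log(1-tu)$,
\[
\log\omega\geq\log\lambda_0+(\beta-b)u\lambda_0 .
\]
Furthermore $\lambda_0-1=bu\lambda_0$, and
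\[
\log\lambda_0\geq\frac{2(\lambda_0-1)}{\lambda_0+1}=\lambda_0\Bigl(bu-\frac{b^2u^2}{2-bu}\Bigr)\geq\lambda_0u\Bigl(b-\frac{b^2}{2-b}\Bigr).
\]
Substituting these three relations, we obtain
\[
\Phi(\lambda_0)\geq\lambda_0u\Bigl(\beta+s(2b-1)-\frac{2b^2}{2-b}\Bigr).
\]
This is positive by Lemma~\ref{numerical}. So \eqref{integrals} holds, and it is strict.
\end{proof}

\begin{proposition}\label{minorant}
Let $d\geq1$, $c>0$ and $\mu\geq2$. For $z\in\R^d$ write $v_i=\cos^2(\pi z_i/2)$. Then
\[
\frac{\Theta_c(z)}{\vartheta_c(1)^d}\geq h(z):=1+A\sum_iv_i+B\sum_{i\neq j}v_iv_j ,
\]
where the last sum is over ordered pairs. Equality holds if and only if $z\in\Z^d$ and the number of even coordinates of $z$ is $0$ or $\mu$.
\end{proposition}

\begin{proof}
Let $V=\sum_iv_i$. If $V=0$, then all coordinates of $z$ are odd integers and both sides equal $1$. Otherwise put
\[
v=\frac1V\sum_iv_i^2\in(0,1],\qquad k=\frac Vv .
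\]
Then $\sum_iv_i=kv$ and $\sum_{i\neq j}v_iv_j=k(k-1)v^2$. Jensen's inequality for the convex function $\ell_S(t)/t$, with weights $v_i/V$, gives
\[
\log\frac{\Theta_c(z)}{\vartheta_c(1)^d}=\sum_i\ell_S(v_i)\geq V\,\frac{\ell_S(v)}v=k\,\ell_S(v).
\]
The inequality now follows from Lemma~\ref{twovar}.

Equality forces $v=1$ and $k=\mu$. This means that exactly $\mu$ of the $v_i$ equal $1$ and the others vanish. Conversely, in that case both sides equal $e^{S\mu}=P(\mu)$.
\end{proof}

\section{Main Result}

\begin{defn}
A set $\Lambda\in\cL_{d,m}$ is \emph{universally optimal for the cubic period} if it minimizes $E(f,\cdot)$ on $\cL_{d,m}$ for every admissible $f$.
\end{defn}

\begin{theorem}\label{main}
Let $d\geq4$.
\begin{enumerate}
\item\label{one} For every $\Lambda\in\cL_{d,2d}$ and every $c>0$,
\begin{equation}\label{bound}
1+E(f_c,\Lambda)\geq\vartheta_c(0)^d+(2d-2)\bigl(\vartheta_c(0)\vartheta_c(1)\bigr)^{d/2}+\vartheta_c(1)^d .
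\end{equation}
Equality holds if and only if $\Lambda$ is a translate of a Hadamard set.
\item\label{two} Suppose that a Hadamard matrix of order $d$ exists. Then for every admissible $f$, the minimizers of $E(f,\cdot)$ on $\cL_{d,2d}$ are exactly the translates of Hadamard sets. In particular, Hadamard sets are universally optimal for the cubic period.
\end{enumerate}
\end{theorem}

\begin{proof}
(\ref{one}) Take $\mu=d/2$ in Proposition~\ref{minorant}. Substituting $v_i=(1+\cos\pi z_i)/2$ gives
\[
h(z)=h_0+h_1\sum_i\cos\pi z_i+\frac B4\sum_{i\neq j}\cos\pi z_i\cos\pi z_j .
\]
Here $B>0$, and by \eqref{AB},
\[
h_1=\frac{A+(d-1)B}2=\frac12\int_0^Se^{\mu s}\bigl(1+(d-\mu)s\bigr)\,\mathrm ds>0 .
\]
Thus $h-h_0$ is a combination of characters $e^{i\pi k\cdot z}$ with nonnegative coefficients. For each character, $\sum_{x,y\in X}e^{i\pi k\cdot(x-y)}$ is a squared modulus. So for $\Lambda=X+2\Z^d$,
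\begin{equation}\label{pd}
\sum_{x,y\in X}h(x-y)\geq(2d)^2h_0 .
\end{equation}

The constant $h_0$ is the mean of $h$ over $\{0,1\}^d$. At a word with $k$ zeros, $h$ takes the value $P(k)$ of \eqref{P}. Hence $h_0$ is the mean of the quadratic $P$ for the binomial distribution, which has mean $d/2$ and variance $d/4$. The distribution with masses $\frac1{2d}$, $\frac{2d-2}{2d}$, $\frac1{2d}$ at $0$, $d/2$, $d$ has the same mean and variance. Therefore
\[
2d\,h_0=P(0)+(2d-2)P(d/2)+P(d)=1+(2d-2)e^{Sd/2}+h(0).
\]
By Proposition~\ref{minorant} and \eqref{pd},
\[
\frac1{2d}\sum_{x\neq y}\frac{\Theta_c(x-y)}{\vartheta_c(1)^d}\geq\frac1{2d}\sum_{x\neq y}h(x-y)\geq2d\,h_0-h(0)=1+(2d-2)e^{Sd/2}.
\]
Multiplying by $\vartheta_c(1)^d$ and adding the diagonal terms in \eqref{energy}, we obtain \eqref{bound}.

Suppose that equality holds, and translate $X$ so that $0\in X$. By the equality case of Proposition~\ref{minorant}, $X$ is a binary code whose nonzero Hamming distances are $d/2$ or $d$. Its $2d$ sign vectors are then pairwise orthogonal or opposite. They span at most $d$ lines, and each line contains at most two of them. So they are the rows of a Hadamard matrix together with their negatives.

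Conversely, inserting the distance distribution of a Hadamard code into \eqref{energy} gives equality in \eqref{bound}.

(\ref{two}) By (\ref{one}), all translates of Hadamard sets have the same $f_c$-energy for every $c$. Every other member of $\cL_{d,2d}$ has strictly larger $f_c$-energy for every $c$. The assertion follows from \eqref{bern}.
\end{proof}

The Hadamard codes of length $4$ are the set of words of even weight and the set of words of odd weight. This gives the following.

\begin{corollary}\label{d4}
Let $f$ be admissible. Up to translation, $\mathsf D_4=\{x\in\Z^4:\sum_ix_i\text{ even}\}$ is the unique minimizer of the $f$-energy among all $2\Z^4$-periodic sets of the same point density.
\end{corollary}

Write $\Sigma_\varphi(\Lambda)$ for the average over $x\in\Lambda$ of $\sum_{y\in\Lambda}\varphi(y-x)$. Periodic sets $\Lambda$ and $\Lambda'$ are \emph{formally dual} \cite{CKRS} if $\Sigma_\varphi(\Lambda)=\rho\,\Sigma_{\widehat\varphi}(\Lambda')$ for all Schwartz functions $\varphi$, where $\rho$ is the point density of $\Lambda$. In that case $\Lambda'$ has point density $1/\rho$.

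\begin{corollary}\label{nonlattice}
Let $d$ be the order of a Hadamard matrix, and suppose that $d$ is not a power of two. Then $\cL_{d,2d}$ contains universal optima for the cubic period. For every admissible $f$, no minimizer on $\cL_{d,2d}$ is a translate of a lattice, and none has a formal dual.
\end{corollary}

\begin{proof}
By Theorem~\ref{main}, we need only consider a Hadamard set $\Lambda$. A translate of a lattice has a formal dual, so it suffices to prove the last assertion. We follow Park's argument for dimensions $10$ to $12$ in \cite{Pa}.

Suppose that $\Lambda'$ is a formal dual of $\Lambda$. Since $\Lambda\subset\Z^d$, Poisson summation shows that each $k\in\Z^d$ has weight one in $\Sigma_{\widehat\varphi}(\Lambda')$. This means that $x+k\in\Lambda'$ for all $x\in\Lambda'$. So $\Lambda'$ is $\Z^d$-periodic, and its point density $2^d/(2d)$ is an integer. This contradicts the assumption on $d$.
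\end{proof}

By Paley's construction \cite{Pal}, the corollary applies to $d=p+1$ for each of the infinitely many primes $p>3$ with $p\equiv3\pmod8$.

We finish with the regime in which the number of points is fixed and the dimension grows. Here the simplex takes the place of the cross polytope, and the concavity of $\ell$ is enough.

\begin{theorem}\label{parity}
Let $m\geq2$.
\begin{enumerate}
\item\label{simplex} If a binary code $X\subset\{0,1\}^d$ with $m$ words has all its distances equal to $\frac{dm}{2(m-1)}$, then $X+2\Z^d$ is universally optimal for the cubic period.
\item\label{even} The family $\cL_{d,m}$ contains a universal optimum for the cubic period for infinitely many $d$ if and only if $m$ is even.
\end{enumerate}
\end{theorem}

Part (\ref{simplex}) covers the body-centred cubic lattice, the face-centred cubic lattice and $\mathsf E_7$, with $(d,m)=(3,2)$, $(3,4)$ and $(7,8)$ respectively.

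\begin{proof}
(\ref{simplex}) Put $V(z)=\sum_i\cos^2(\pi z_i/2)$. Concavity gives $\ell_S(v)\geq Sv$. Hence $\Theta_c\geq\vartheta_c(1)^de^{SV}$, with equality on $\Z^d$.

As in \eqref{pd}, every $m$-point set satisfies $\sum_{x,y}V(x-y)\geq dm^2/2$. The mean of $V(x-y)$ over pairs $x\neq y$ is therefore at least $V_0=d-\frac{dm}{2(m-1)}$. By Jensen's inequality, every $\Lambda\in\cL_{d,m}$ satisfies
\[
1+E(f_c,\Lambda)\geq\vartheta_c(0)^d+(m-1)\vartheta_c(1)^de^{SV_0}.
\]
The given code attains this bound for every $c$, and we conclude by \eqref{bern}.

(\ref{even}) Let $K=\binom m{\lfloor m/2\rfloor}$. Form the matrix whose columns are all $K$ binary words of length $m$ and weight $\lfloor m/2\rfloor$. By symmetry, any two of its $m$ rows are at distance $K\lfloor m^2/4\rfloor/\binom m2$. If $m$ is even, then repeating these columns gives a code as in (\ref{simplex}) whenever $K$ divides $d$.

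Now let $m$ be odd, and suppose that $X+2\Z^d$ is universally optimal for the cubic period, with $d>K$. Write $\widehat X(k)=\sum_{x\in X}e^{i\pi k\cdot x}$. By \eqref{energy} and \eqref{jacobi}, $X$ minimizes $\sum_{k\in\Z^d}q^{\norm k^2}\abs{\widehat X(k)}^2$ for all $q\in(0,1)$. Compare $X$ with the points $\frac{2j}m(1,\dots,1)$, $0\leq j<m$, and let $q\to0$. We find that
\begin{equation}\label{centred}
\sum_{x\in X}e^{i\pi x_l}=0\qquad(1\leq l\leq d).
\end{equation}

Letting $c\to\infty$ instead shows that $X$ maximizes the minimal distance $\Delta$ on the torus. Compare with the matrix above, repeated $\lfloor d/K\rfloor$ times and padded with zero columns. This gives
\begin{equation}\label{far}
\binom m2\Delta^2\geq(d-K)\,\frac{m^2-1}4 .
\end{equation}

The distance between two points of $\R/2\Z$ is the probability that a random half circle contains exactly one of them. So the distances between $m$ points of this circle add up to at most $(m^2-1)/4$. The same bound holds for the squared distances, and for them equality requires all distances to be $0$ or $1$. Since $m$ is odd, this is incompatible with \eqref{centred}.

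By compactness, there is $\eta>0$, depending only on $m$, such that each coordinate of $X$ contributes at most $(m^2-1)/4-\eta$ to the sum of the squared distances. Together with \eqref{far}, this gives $d\eta\leq K(m^2-1)/4$. Hence $d$ is bounded in terms of $m$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{CCV} A.~Cohen, H.~Cohn and M.~Viazovska, \emph{The stealthiest particle configurations in $8$ and $24$ dimensions}, arXiv:2609.03121 (2026).

\bibitem{CK} H.~Cohn and A.~Kumar, \emph{Universally optimal distribution of points on spheres}, J. Amer. Math. Soc. \textbf{20} (2007), 99--148.

\bibitem{CKMRV} H.~Cohn, A.~Kumar, S.~D.~Miller, D.~Radchenko and M.~Viazovska, \emph{Universal optimality of the $E_8$ and Leech lattices and interpolation formulas}, Ann. of Math. (2) \textbf{196} (2022), 983--1082.

\bibitem{CKRS} H.~Cohn, A.~Kumar, C.~Reiher and A.~Sch\"urmann, \emph{Formal duality and generalizations of the Poisson summation formula}, Contemp. Math. \textbf{625} (2014), 123--140.

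\bibitem{CKS} H.~Cohn, A.~Kumar and A.~Sch\"urmann, \emph{Ground states and formal duality relations in the Gaussian core model}, Phys. Rev. E \textbf{80} (2009), 061116.

\bibitem{CZ} H.~Cohn and Y.~Zhao, \emph{Energy-minimizing error-correcting codes}, IEEE Trans. Inform. Theory \textbf{60} (2014), 7442--7450.

\bibitem{CS} R.~Coulangeon and A.~Sch\"urmann, \emph{Energy minimization, periodic sets and spherical designs}, Int. Math. Res. Not. IMRN (2012), no.~4, 829--848; arXiv:1005.4373.

\bibitem{HT} D.~Hardin and N.~Tenpas, \emph{Universally optimal periodic configurations in the plane}, Discrete Anal. (2025).

\bibitem{LW} S.~Luo and J.~Wei, \emph{On minima of theta and Epstein zeta functions in dimension four}, arXiv:2609.37615 (2026).

\bibitem{OAI} OpenAI, \emph{Universal optimality of the triangular lattice}, preprint (2026), \url{https://github.com/openai/math}.

\bibitem{Pal} R.~E.~A.~C.~Paley, \emph{On orthogonal matrices}, J. Math. and Phys. \textbf{12} (1933), 311--320.

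\bibitem{Pa} J.~Park, \emph{Hadamard configurations and sharp cubic-period bounds for stealth in dimensions 10, 11, and 12}, arXiv:2611.06148 (2026).

\bibitem{Wi} D.~V.~Widder, \emph{The Laplace Transform}, Princeton University Press, 1941.

\bibitem{Yu} V.~A.~Yudin, \emph{The minimum of potential energy of a system of point charges}, Discrete Math. Appl. \textbf{3} (1993), 75--81.

\end{thebibliography}

\end{document}
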